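\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Remark}[theorem]{Remark}
\newenvironment{remark}{\begin{Remark}\rm}{\end{Remark}}
\newcommand\Proof{\noindent{\bf Proof}\quad}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\LL{\mathcal{L}}
\newcommand\ka\kappa
\newcommand\la\lambda
\newcommand\vp\varphi
\newcommand\lan{\langle}
\newcommand\ran{\rangle}
\newcommand{\qhyp}[5]{\,\mbox{}_{#1}\phi_{#2}\!\left(
  \genfrac{}{}{0pt}{}{#3}{#4};#5\right)}
\newcommand\bma{\begin{pmatrix}}
\newcommand\ema{\end{pmatrix}}

\begin{document}

\title{Orthogonality of nonsymmetric Askey-Wilson polynomials
from one contiguous relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koornwinder and Bouzeffour showed that the nonsymmetric Askey-Wilson
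polynomials are orthogonal for an explicit symmetric bilinear form, and
they gave conditions under which this form is positive definite. Their
proof rests on the closed formulas for the norms and recurrence
coefficients of the Askey-Wilson polynomials. We give a proof that needs
neither. Orthogonality follows from one contiguous relation, which is
checked term by term. Positivity then follows by letting the degree tend
to infinity. The only $q$-series result taken from the literature is the
terminating $q$-binomial theorem. The proof also shows that the
conditions for positivity are necessary.
\end{abstract}

\section{Introduction}
The Askey-Wilson polynomials \cite{AW} form an orthogonal basis of the
Laurent polynomials that are invariant under $z\mapsto z^{-1}$. The theory
of double affine Hecke algebras supplies a companion basis $E_n$
($n\in\ZZ$) of all Laurent polynomials. These nonsymmetric Askey-Wilson
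polynomials go back to Sahi \cite{Sa}, and detailed accounts were given by
Noumi and Stokman \cite{NS} and Macdonald \cite[\S6.6]{Ma}. The pairing
that comes with this theory is a contour integral against a weight which
is not positive.

Koornwinder and Bouzeffour \cite{KB} viewed $E_n$ as a vector whose two
components are multiples of Askey-Wilson polynomials, with parameters
$a,b,c,d$ and $qa,qb,c,d$. Their main result
\cite[(5.2), (5.3) and Proposition 5.1]{KB} says that the $E_n$ are
orthogonal for a linear combination of the two Askey-Wilson forms, and that
this combination is positive definite when both forms are and $ab<0$.
There are two things to prove. First, a single constant has to make $E_n$
orthogonal to $E_{-n}$ for every $n\ge1$. In \cite{KB} this is verified by
dividing two instances of the Askey-Wilson norm formula. Second, the
constant has to be positive. In \cite{KB} this is deduced from the explicit
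recurrence coefficients, by telescoping a product of their quotients and
then following the signs of the factors.

Here we settle both points by passing through the intermediate parameters
$a,qb,c,d$. A suitable combination of the two components of $E_n$ is an
Askey-Wilson polynomial with these parameters. Its orthogonality to lower
degrees gives the orthogonality of $E_n$ to $E_{-n}$. The same identity,
for $n\to\infty$, fixes the sign of the constant. No norm or recurrence
coefficient is evaluated, and no weight function, $q$-difference operator
or Hecke algebra enters.

Section \ref{sAW} contains the two classical facts that we need. We
include their short proofs, so that the Askey-Wilson integral is not used
even implicitly. The contiguous relation is in Section \ref{sNS}. In
Section \ref{sOR} we prove the theorem and compare with earlier work.

\bigskip\noindent
{\bf Conventions}\quad
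We fix $0<q<1$ and follow \cite{GR} in writing
$(x;q)_n:=(1-x)(1-qx)\cdots(1-q^{n-1}x)$, with several arguments
indicating a product. The terminating $q$-binomial theorem
\cite[(II.4)]{GR} states that
$\sum_{j=0}^n (q^{-n};q)_j\,x^j/(q;q)_j=(q^{-n}x;q)_n$.
The right-hand side vanishes at $x=q,q^2,\ldots,q^n$. Hence
\begin{equation}
\sum_{j=0}^n\frac{(q^{-n};q)_j}{(q;q)_j}\,q^j\,F(q^j)=0
\qquad\mbox{for every polynomial $F$ of degree less than $n$.}
\label{binom}
\end{equation}
The parameters $a,b,c,d$ are complex numbers with
\begin{equation}
a,b\ne0,\qquad ab,\;abcd\notin\{1,q^{-1},q^{-2},\ldots\}.
\label{par}
\end{equation}
This holds whenever the assumptions \cite[(4.1)]{KB} hold and all $E_n$
are defined. It is preserved by $a\to qa$ and by $b\to qb$. Since $c,d,q$
never change, we drop them from the notation.

A Laurent polynomial $f=f[z]$ is {\em symmetric} if it is a polynomial in
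$z+z^{-1}$. Its degree and leading coefficient then refer to that variable.
We call $f$ {\em real} if its coefficients are real.

\section{Askey-Wilson polynomials}
\label{sAW}
Put
\[
u_a[z]:=(1-az)(1-az^{-1}),\qquad \vp_j^a[z]:=(az,az^{-1};q)_j .
\]
Then $u_a$ has leading coefficient $-a$, the degree of $\vp_j^a$ is $j$, and
$\vp_{j+1}^a=u_a\,\vp_j^{qa}=u_{q^ja}\,\vp_j^a$.
The monic {\em Askey-Wilson polynomial} of degree $n$ is
\[
P_n^{a,b}[z]:=\frac{(ab,ac,ad;q)_n}{a^n(q^{n-1}abcd;q)_n}
\qhyp43{q^{-n},q^{n-1}abcd,az,az^{-1}}{ab,ac,ad}{q,q}.
\]
After cancellation this reads, for all parameters satisfying \eqref{par},
\begin{equation}
P_n^{a,b}=\sum_{j=0}^n p_j\,\vp_j^a,\qquad
p_j:=\frac{(q^{-n};q)_j\,q^j}{a^n\,(q;q)_j}\,
\frac{(q^jab,q^jac,q^jad;q)_{n-j}}{(q^{n+j-1}abcd;q)_{n-j}}\,.
\label{P}
\end{equation}
Define a linear functional on the symmetric Laurent polynomials by
\begin{equation}
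\LL_{a,b}(\vp_j^a):=\frac{(ab,ac,ad;q)_j}{(abcd;q)_j}\qquad(j\ge0),
\label{L}
\end{equation}
and put $\la(a,b):=(1-ab)(1-ac)(1-ad)/(1-abcd)$.

The next proposition is classical. The device of pairing $\vp_j^a$ with
$\vp_k^b$ and absorbing these factors in the parameters is due to Askey and
Wilson \cite[\S2]{AW}; see also Wilson \cite{Wi}, and see \cite{VZ} for
functionals given by their values on such bases.

\begin{proposition}
\label{classical}
Let $f$ be a symmetric Laurent polynomial.\\
{\rm(a)}\quad
$\LL_{a,b}(u_af)=\la(a,b)\,\LL_{qa,b}(f)$\; and\;
$\LL_{a,b}(u_bf)=\la(b,a)\,\LL_{a,qb}(f)$.\\
{\rm(b)}\quad
$\LL_{a,b}(P_n^{a,b}f)=0$ if $f$ has degree less than $n$.
\end{proposition}
\Proof
For (a) we may take $f=\vp_j^a$ in the second formula and $f=\vp_j^{qa}$
in the first. The first is then immediate from \eqref{L}. For the second,
put $A:=q^ja$ and use the identity
\[
A(1-bx)(1-by)=b(1-Ax)(1-Ay)+(A-b)(1-Abxy),
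\]
first with $(x,y)=(z,z^{-1})$ and then with $(x,y)=(c,d)$:
\begin{align*}
A\,\LL_{a,b}(u_b\vp_j^a)
&=b\,\LL_{a,b}(\vp_{j+1}^a)+(A-b)(1-Ab)\,\LL_{a,b}(\vp_j^a)\\
&=\LL_{a,b}(\vp_j^a)\,\frac{1-Ab}{1-Abcd}\;A(1-bc)(1-bd)
=A\,\la(b,a)\,\LL_{a,qb}(\vp_j^a).
\end{align*}

For (b) we may take $f=\vp_k^b$ with $k<n$. By $k$ applications of (a),
$\LL_{a,b}(P_n^{a,b}\vp_k^b)$ is a multiple of $\LL_{a,q^kb}(P_n^{a,b})$.
By \eqref{P} and \eqref{L} this is a multiple of the sum in \eqref{binom}
with
\[
F(q^j)=\frac{(q^kab;q)_j}{(ab;q)_j}\,
\frac{(q^{n-1}abcd;q)_j}{(q^kabcd;q)_j}
=\frac{(q^jab;q)_k}{(ab;q)_k}\,
\frac{(q^{j+k}abcd;q)_{n-1-k}}{(q^kabcd;q)_{n-1-k}}\,.
\]
Here $F$ is a polynomial of degree less than $n$, so the sum vanishes.\qed

\bigskip
Write $h_n^{a,b}:=\LL_{a,b}\big((P_n^{a,b})^2\big)$. We call the pair $(a,b)$
{\em positive} if
\begin{equation}
\mbox{$P_n^{a,b}$ is real and $h_n^{a,b}>0$ for all $n\ge0$.}
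\label{pos}
\end{equation}
In \cite{KB} the same notions are phrased in terms of the recurrence
$(z+z^{-1})P_n=P_{n+1}+B_nP_n+C_nP_{n-1}$. Multiplying it by $P_{n-1}$
and applying $\LL_{a,b}$ gives $h_n=C_nh_{n-1}$, while $h_0=1$. So
$\LL_{a,b}(fg)$ is the form $\lan f,g\ran_{a,b,c,d;q}$ of
\cite[(3.6)]{KB}, and \eqref{pos} is Favard's condition \cite[(3.8)]{KB}
that all $B_n$ are real and all $C_n$ ($n\ge1$) are positive.

\section{Nonsymmetric Askey-Wilson polynomials}
\label{sNS}
For $n\ge1$ put
\begin{equation}
\ka_n:=\frac{(1-q^n)(1-q^{n-1}cd)}{(1-q^nab)(1-q^{n-1}abcd)}\,,\qquad
Q_n[z]:=\frac{(1-az)(1-bz)}{abz}\,P_{n-1}^{qa,qb}[z].
\label{kappa}
\end{equation}
As in \cite[(4.2), (4.3)]{KB}, the {\em nonsymmetric Askey-Wilson
polynomials} are
\begin{equation}
E_0:=1,\qquad E_{-n}:=P_n^{a,b}-Q_n,\qquad
E_n:=P_n^{a,b}-ab\,\ka_nQ_n\qquad(n\ge1).
\label{E}
\end{equation}
Every Laurent polynomial has a unique decomposition
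\[
f[z]=f_1[z]+z^{-1}(1-az)(1-bz)f_2[z]
\]
with $f_1,f_2$ symmetric. Indeed, symmetry of $f_1$ amounts to
$f[z]-f[z^{-1}]=(1-ab)(z^{-1}-z)f_2[z]$, and this has exactly one
solution $f_2$, which is symmetric. In terms of these components,
\begin{equation}
E_0=\bma1\\0\ema,\qquad
E_{-n}=\bma P_n^{a,b}\\[3pt]-(ab)^{-1}P_{n-1}^{qa,qb}\ema,\qquad
E_n=\bma P_n^{a,b}\\[3pt]-\ka_nP_{n-1}^{qa,qb}\ema.
\label{vec}
\end{equation}
The following contiguous relation says that $f\mapsto f_1-b\,u_af_2$ sends
$E_n$ to a multiple of a single Askey-Wilson polynomial.

\begin{proposition}
For every $n\ge1$ there is a constant $\gamma_n$ such that
\begin{equation}
P_n^{a,b}+b\,\ka_n\,u_a\,P_{n-1}^{qa,qb}=\gamma_n\,P_n^{a,qb}.
\label{contig}
\end{equation}
\end{proposition}
\Proof
Put $s:=q^{n-1}abcd$ and $t:=q^j$. By \eqref{P} and
$u_a\vp_{j-1}^{qa}=\vp_j^a$, the coefficients of $\vp_j^a$ in
$P_n^{a,b}$, $u_aP_{n-1}^{qa,qb}$ and $P_n^{a,qb}$ are $p_j/(1-abt)$ times
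\[
1-abt,\qquad -a\,\frac{1-q^nab}{1-q^n}\,(1-t),\qquad
\frac{1-q^nab}{1-q^ns}\,(1-st),
\]
respectively. So \eqref{contig} follows from the linear identity
\[
(1-abt)-\frac{ab-s}{1-s}\,(1-t)=\frac{1-ab}{1-s}\,(1-st).
\tag*{\qedsymbol}
\]

\section{Orthogonality relations}
\label{sOR}
By Proposition \ref{classical}(a), for symmetric $f$,
\begin{equation}
\LL_{a,b}(u_au_bf)=M\,\LL_{qa,qb}(f),
\label{double}
\end{equation}
where
\[
M:=\la(a,b)\,\la(b,qa)=
\frac{(1-ab)(1-qab)(1-ac)(1-ad)(1-bc)(1-bd)}{(1-abcd)(1-qabcd)}\,.
\]
The symmetric bilinear form of Koornwinder and Bouzeffour \cite[(5.3)]{KB} is
\begin{equation}
\lan f,g\ran:=\LL_{a,b}(f_1g_1)-ab\,M\,\LL_{qa,qb}(f_2g_2).
\label{form}
\end{equation}
It is called positive definite if $\lan f,f\ran>0$ for all $f\ne0$ with
$f_1,f_2$ real. We can now prove their theorem.

\begin{theorem}
\label{main}
Assume \eqref{par}.\\
{\rm(a)}\quad
$\lan E_m,E_n\ran=0$ for all integers $m\ne n$.\\
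{\rm(b)}\quad
If the pairs $(a,b)$ and $(qa,qb)$ are positive and $ab<0$, then the form
\eqref{form} is positive definite, the coefficients in \eqref{E} are real,
and $cd<1$.
\end{theorem}
\Proof
(a) For $|m|\ne|n|$ use \eqref{vec} and Proposition \ref{classical}(b).
It remains to pair $E_n$ with $E_{-n}$ for $n\ge1$. Multiply \eqref{contig}
by $u_bP_{n-1}^{qa,qb}$ and apply $\LL_{a,b}$. By Proposition
\ref{classical} the right-hand side becomes a multiple of
$\LL_{a,qb}(P_n^{a,qb}P_{n-1}^{qa,qb})=0$. The first term on the left gives
$-b\,h_n^{a,b}$, because $u_bP_{n-1}^{qa,qb}$ has degree $n$ and leading
coefficient $-b$. The second gives $b\,\ka_nM\,h_{n-1}^{qa,qb}$ by
\eqref{double}. Therefore
\begin{equation}
\lan E_n,E_{-n}\ran=h_n^{a,b}-\ka_nM\,h_{n-1}^{qa,qb}=0.
\label{key}
\end{equation}

(b) By \eqref{key} and \eqref{pos} we have $\ka_nM>0$ for all $n\ge1$.
In particular $M\ne0$, and since $\ka_n\to1$ it follows that $M>0$. Thus
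$-abM>0$, and \eqref{form} is a direct sum of two positive definite forms.
It also follows that $\ka_n>0$, so the coefficients $ab\,\ka_n$ are real.
Finally, \eqref{kappa} gives
\[
\frac{1-ab}{1-cd}=\frac{1-q}{(1-qab)\,\ka_1}-ab>0,
\]
so $cd<1$.\qed

\bigskip
The following three remarks go beyond the statement in \cite{KB}.

\begin{remark}
The hypotheses in (b) are necessary for positive definiteness. Suppose
that \eqref{form} is positive definite. The choice $(f_1,f_2)=(0,1)$ gives
$-abM>0$. Hence $\LL_{a,b}$ and $\LL_{qa,qb}$ both define inner products on
the real symmetric Laurent polynomials, and the Gram-Schmidt process
yields \eqref{pos} for both pairs. The proof of $M>0$ used nothing more,
so $ab<0$.
\end{remark}

\begin{remark}
Under the hypotheses of (b) the $E_n$ themselves are real. By \eqref{P},
with $A:=q^{n-1}a$, the coefficient of $z^{n-1}$ in $P_n^{a,b}$ is
\[
\frac{1-q^n}{1-q}\left(\frac{(1-Ab)(1-Ac)(1-Ad)}{A\,(1-q^{2n-2}abcd)}
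-\frac1A-a\right),
\]
which tends to $-(a+b+c+d)/(1-q)$. So $a+b+c+d$ is real, and likewise
$qa+qb+c+d$. Hence $a+b$ is real, and so is $(1-az)(1-bz)$. It also follows
that $f$ is real exactly when $f_1$ and $f_2$ are.
\end{remark}

\begin{remark}
The norm formula, from which the proof in \cite{KB} starts, is now a
consequence. Applying \eqref{key} $n$ times gives
\begin{align*}
h_n^{a,b}&=\frac{(q,cd;q)_n}{(q^nab,q^{n-1}abcd;q)_n}\,
\frac{(ab;q)_{2n}\,(ac,ad,bc,bd;q)_n}{(abcd;q)_{2n}}\\
&=\frac{(q,ab,ac,ad,bc,bd,cd;q)_n}{(abcd;q)_{2n}\,(q^{n-1}abcd;q)_n}\,.
\end{align*}
The idea of reaching these norms through a recursion in the parameters is
due to Kalnins and Miller \cite{KM}, who used adjoint pairs of
$q$-difference operators.
\end{remark}

Apart from \cite{KB}, the work closest to ours is by Ismail and Stanton
\cite{IS}. They derive the biorthogonality of the $E_n$ by classical
methods, for a contour integral form that is not positive definite. They
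too use contiguous relations, together with the Askey-Wilson integral, the
$q$-Pfaff-Saalsch\"utz sum and Sears' transformation, and they give a second
proof with self-adjoint operators. The four families with parameters
$(a,b)$, $(qa,b)$, $(a,qb)$, $(qa,qb)$, linked by Christoffel transforms,
occur in the work of Tsujimoto, Vinet and Zhedanov \cite[\S\S4,\,5]{TVZ} on
the rank one double affine Hecke algebra, where they are identified from
explicit recurrence coefficients. Schl\"osser \cite{Sc} obtains matrix
weights for the vector-valued $E_n$ from the Hecke algebra theory, and
van Horssen and Schl\"osser \cite{HS} compute the norms of the $E_n$ in that
setting with shift operators.

Relation \eqref{contig} belongs to the classical family of contiguous
relations for terminating balanced ${}_4\phi_3$ series, and we claim no
novelty for it. Our contribution is the observation that this one relation
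yields all of Theorem \ref{main}.

\end{document}
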